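\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Derb}{\mathsf{D}^{\mathrm b}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\reim}[1]{\mathrm{R}{#1}_!}
\newcommand{\roim}[1]{\mathrm{R}{#1}_*}
\newcommand{\dL}{\delta_{\mathfrak L}}
\newcommand{\dLip}{\delta_{\mathrm{Lip}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hn}{H}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
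\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Converse inequalities for projected distances]{Sharp converse inequalities for projected distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral sheaf metrics (ISM) of Berkouk and Petit bound the convolution distance from below. We determine to what extent they bound it from above. On a normed space of dimension $n\geq 2$, the convolution distance from a sheaf to zero is at most $n+1$ times its linear ISM to zero, and at most $n$ times if the sheaf is constructible or compactly supported. Both constants are optimal for every norm and every field, and $n$ remains optimal when all $1$-Lipschitz functions are allowed as projections. For two arbitrary sheaves, or two persistence modules, there is no reverse inequality. These results answer a question of Berkouk and Petit in the negative. We show that the distance between two sheaves is nevertheless determined, up to a factor linear in $n$, by the projected barcodes of mapping cones. We also find the optimal H\"older exponent for the sliced convolution distance to zero.
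\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistence modules with one parameter are classified by barcodes, from which their interleaving distance can be computed. With two parameters or more, there is no comparable classification \cite{CZ} and the distance is NP-hard to compute \cite{BBK}. A common remedy is to attach a family of barcodes to a module, and to compare these families instead. It is then important to know how much of the distance is lost in the process.

Berkouk and Petit \cite{BP} obtain such families from sheaf theory. They view a module as a sheaf on a normed space $\V$ of dimension $n$, and push it forward along real-valued functions. The resulting \emph{projected barcodes} give rise to \emph{integral sheaf metrics} (ISM). We write $\dL$ for the ISM defined by linear forms of norm at most one, and $\dLip$ for the one defined by all $1$-Lipschitz functions. These are lower bounds for the convolution distance of Kashiwara and Schapira \cite{KS18}:
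\[
\dL(F,G)\leq\dLip(F,G)\leq\dist_\V(F,G)
\]
\cite[Prop.~6.8]{BP}. In the other direction, \cite{BP} provides a nullity test: a sheaf whose linear pushforwards all vanish is zero \cite[Prop.~4.4]{BP}. Question~6.18 of \cite{BP} asks when the Lipschitz ISM is equal to the convolution distance, and whether finiteness or constructibility assumptions are enough for this.

Since then, an algorithm for linear projected barcodes has been given in \cite{FOP}, and the case of sublevel sets has been studied in \cite{CMD} under the name of convex matching distance. Building on Gao's Radon transform \cite{Gao}, Takiwaki \cite{Tak} proved that, modulo constant sheaves, the convolution distance equals an interleaving distance on $S^{n-1}\times\R$. The latter compares whole families of pushforwards, whereas an ISM compares them one direction at a time, and \cite{Tak} recalls the question above as open. We know of no earlier upper bound for the convolution distance between general sheaves in terms of an ISM.

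In this paper, we turn the nullity test into a two-sided estimate. For every bounded complex of sheaves $F$, we prove (Theorem~\ref{thm:main})
\begin{equation}\label{eq:main}
\dL(F,0)\leq\dist_\V(F,0)\leq c\,\dL(F,0),
\end{equation}
with $c=n$ if $F$ is constructible or compactly supported, and $c=n+1$ in general. Thus the longest bar among the linear projections of $F$ gives its size up to a factor which depends only on the dimension. We also determine the best constant $c$ in the inequality $\dist_\V\leq c\,\delta$ in the following situations, for $n\geq2$, any norm and any field.
\begin{center}
\begin{tabular}{l|c|c}
Sheaves compared & $\delta=\dL$ & $\delta=\dLip$\\
\hline
$F$ constructible or compactly supported, and $0$ & $n$ & $n$\\
\hline
$F$ arbitrary, and $0$ & $n+1$ & in $[n,n+1]$\\
\hline
$F$ and $G$ constructible with compact supports & $\infty$ & $\infty$
\end{tabular}
\end{center}
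In particular, the assumptions proposed in Question~6.18 do not suffice, even when $G=0$. In the worst case, allowing all Lipschitz functions gains nothing over linear forms on constructible sheaves.

Our upper bounds pass from the fibers of the Radon transform to the whole sphere of directions. The idea that this costs one step per dimension is a form of the ghost lemma \cite{Chr}. It is used by Guillermou and Vichery \cite{GV} for sheaves on $M\times\R$ satisfying a bound on the micro-support, and a related approximation by iterated cones appears in \cite{GVZ}. Here no such bound is assumed, and the constants are exact. The optimality for $\dLip$ relies on a different observation: barcodes are constant on the generic members of an algebraic family of sheaves, so they do not see the extension classes tangent to the family.

\subsection*{Structure of the paper}

\subsubsection*{Section 2} We fix notation and express the distance to zero as a torsion exponent.

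\subsubsection*{Section 3} We recall how to invert the Radon transform, and prove \eqref{eq:main}.

\subsubsection*{Section 4} We show that $n+1$ is attained (Theorem~\ref{thm:wild}), and that $n$ cannot be lowered for the Lipschitz ISM (Theorem~\ref{thm:lip}).

\subsubsection*{Section 5} We turn to pairs of sheaves. No reverse inequality holds (Theorem~\ref{thm:pairs}), but one is restored when a morphism between the two sheaves is given (Theorem~\ref{thm:cone}).

\subsubsection*{Section 6} We specialize to persistence modules and sublevel sets, for which the constant $n$ is attained, and we treat the sliced convolution distance.

\section{Sheaves}

This section collects the facts about convolution that we will use. We follow the notation of \cite{KS90}. Throughout, $\cor$ is a field, $(\V,\|\cdot\|)$ is a real normed space of dimension $n\geq2$, and $B_r$ is its closed ball of radius $r$ centered at $0$. (For $n=1$, the identity is a linear form and $\dL=\dist_\V$.) The unit sphere of $\V^*$ is denoted by $\Sp$; it is a compact topological manifold of dimension $n-1$. Constructible means $\R$-constructible.

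\subsection{Convolution distance and torsion}

Let $\star$ be the convolution with proper supports. For $r\geq0$, set $K_r=\cor_{B_r}$ and let $\chi_r\colon K_r\to K_0$ be the restriction. One has $K_0\star F\simeq F$ and $K_r\star K_s\simeq K_{r+s}$, compatibly with the restrictions. Two objects $F,G\in\Derb(\cor_\V)$ are \emph{$r$-isomorphic} if there are $f\colon K_r\star F\to G$ and $g\colon K_r\star G\to F$ with
\[
g\circ(K_r\star f)=\chi_{2r}\star F,\qquad f\circ(K_r\star g)=\chi_{2r}\star G.
\]
The infimum of such $r$ is the convolution distance $\dist_\V(F,G)$ \cite{KS18}. We use the same symbols on $\R$. On $\Sp\times\V$ and $\Sp\times\R$, convolution is taken along the second factor.

\begin{definition}
We say that $\chi_r$ \emph{kills} $F$ if $\chi_r\star F=0$. The \emph{torsion} $\tor(F)\in[0,\infty]$ is the infimum of the $r$ such that $\chi_r$ kills $F$.
\end{definition}

By definition, $\dist_\V(F,0)=\frac12\tor(F)$. Torsion does not increase under convolution, and $\tor(F\oplus G)=\max(\tor F,\tor G)$. The sheaves $\cor_{[a,b)}$ and $\cor_{(a,b]}$ have torsion $b-a$.

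\begin{lemma}\label{lem:tor}
\begin{enumerate}[(i)]
\item Let $F'\to F\to F''\xrightarrow{+1}$ be a distinguished triangle. If $\chi_a$ kills $F'$ and $\chi_b$ kills $F''$, then $\chi_{a+b}$ kills $F$.
\item If $\tor(F)<\infty$, then $\rsect_c(\V;F)\simeq0$.
\item If $\Supp(F)\subset B_R$ and $\rsect(\V;F)\simeq0$, then $\tor(F)\leq2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The morphism $\chi_b\star F$ factors through $F'$; see \cite[Lem.~2.2]{GV}. (ii) The morphism $\rsect_c(\V;\chi_r\star F)$ is an isomorphism. (iii) For $r>2R$, the sheaf $K_r\star F$ vanishes on a neighborhood of $B_R$.
\end{proof}

We use two results of \cite{KS18}. First, a constructible object of $\Derb(\cor_\R)$ is a locally finite direct sum of shifted sheaves $\cor_I$, where the intervals $I$ form its barcode. Second, the \emph{stability theorem}: for continuous functions $f,g$ and any $F$,
\begin{equation}\label{eq:stab}
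\dist_\R(\reim fF,\reim gF)\leq\sup_{\Supp(F)}|f-g|
\end{equation}
(see \cite[Lem.~4.1]{BP} for this version with supports).

\subsection{Integral sheaf metrics}

Following \cite[\S6]{BP}, we set
\[
\dL(F,G)=\sup_{u\in\Sp}\dist_\R(\reim uF,\reim uG),\qquad
\dLip(F,G)=\sup_f\dist_\R(\reim fF,\reim fG),
\]
where $f$ runs over the $1$-Lipschitz functions on $\V$. In particular,
\[
2\,\dL(F,0)=\sup_{u\in\Sp}\tor(\reim uF).
\]
Question~6.18 of \cite{BP} is stated with $\roim f$. This makes no difference for our counterexamples to it, which have compact supports.

\subsection{Two homological facts}

\begin{lemma}\label{lem:ghost}
Let $A_0\to\cdots\to A_n$ be morphisms in $\mathsf D^+(\cor_\Sp)$, each of which is zero on cohomology sheaves. Then their composite is zero on $\Hn^*(\Sp;\cdot)$.
\end{lemma}

\begin{proof}
The groups $\Hn^i(\Sp;\Hn^jA)$ vanish unless $0\leq i\leq n-1$. The hypercohomology spectral sequence thus gives a natural filtration of $\Hn^*(\Sp;A)$ with $n$ graded pieces, and each morphism is zero on them.
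\end{proof}

Let $E=(0\to E^0\to\cdots\to E^{m+1}\to0)$ be an exact sequence of sheaves, and let $E^{\leq i}$ be the quotient complex formed by the terms of degree at most $i$. Then $E^{\leq m}\simeq E^{m+1}[-m]$ in the derived category, and the projection
\begin{equation}\label{eq:yoneda}
E^{\leq m}\longrightarrow E^{\leq0}=E^0
\end{equation}
is, up to sign, the Yoneda class of $E$ in $\Ext^m(E^{m+1},E^0)$.

\section{Upper bounds from linear projections}

In this section, we gather the linear pushforwards of a sheaf into a single sheaf on $\Sp\times\R$, and we bound its torsion by that of its fibers.

\subsection{The Radon transform}

Let $q\colon\Sp\times\V\to\V$ be the projection, and write $p$ for the projections of $\Sp\times\V$ and $\Sp\times\R$ onto $\Sp$. With $\sigma\colon\Sp\times\V\to\Sp\times\R$, $\sigma(u,x)=(u,u(x))$, we set
\[
\Phi F=\reim\sigma q^{-1}F,\qquad\Psi X=\reim q\sigma^{-1}X .
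\]
We write $X_u$ for the restriction of $X$ to $\{u\}\times\R$, so that $(\Phi F)_u\simeq\reim uF$.

The map $\sigma$ is fiberwise linear, and sends $\Sp\times B_r$ onto $\Sp\times[-r,r]$ with compact convex fibers. By base change and the projection formula, $\reim\sigma$ and $\sigma^{-1}$ therefore commute with $K_r\star(\cdot)$, compatibly with $\chi_r$. The same holds for $\Phi$, $\Psi$, $\reim u$ and $u^{-1}$. None of these functors increases torsion, and the first inequality of \eqref{eq:main} follows.

The next lemma is a variant of the results of \cite{Gao,Tak}. We give a proof valid for any norm. Set $a(u,t)=(-u,-t)$.

\begin{lemma}\label{lem:radon}
\begin{enumerate}[(i)]
\item If $\rsect_c(\V;F)\simeq0$, then $\Psi\Phi F\simeq(F\oplus F)[1-n]$. Hence $\tor(\Phi F)=\tor(F)$.
\item If $\reim pX\simeq0$, then $\Phi\Psi X\simeq(X\oplus a^{-1}X)[1-n]$. Hence $\tor(\Psi X)=\tor(X)$.
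\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\Sp\times\V$, set $P_\pm=\{\pm u(x)\geq0\}$ and $H=P_+\cap P_-$. By base change, $\Psi\Phi F\simeq(\reim q\cor_H)\star F$. Consider the exact sequence
\[
0\to\cor_{\Sp\times\V}\to\cor_{P_+}\oplus\cor_{P_-}\to\cor_H\to0 .
\]
The hypothesis gives $\cor_\V\star F\simeq0$, so the first term contributes nothing. The fiber of $P_\pm$ over $x\neq0$ is a closed hemisphere, and its fiber over $0$ is $\Sp$. Thus the cone of $\cor_\V\to\reim q\cor_{P_\pm}$ is $\cor_{\{0\}}[1-n]$, and $(\reim q\cor_{P_\pm})\star F\simeq F[1-n]$.

(ii) The object $\Phi\Psi X$ is the direct image, by $(u,v,t)\mapsto(u,t)$, of a sheaf $Y$ on $\Sp\times\Sp\times\R$ with stalks
\[
Y_{(u,v,t)}\simeq\rsect_c(u^{-1}(t);v^{-1}X_v).
\]
If $v\neq\pm u$, this is $\rsect_c(\R;X_v)[2-n]\simeq0$. So $Y$ is the direct sum of its restrictions to the disjoint closed sets $\{v=u\}$ and $\{v=-u\}$. These are $\reim\sigma\sigma^{-1}X$ and $\reim\sigma\sigma^{-1}a^{-1}X$. Finally, $\sigma$ is an orientable bundle with fiber $\R^{n-1}$, so that $\reim\sigma\sigma^{-1}\simeq[1-n]$.
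\end{proof}

\subsection{Constructible or compactly supported sheaves}

\begin{proposition}\label{prop:tame}
Let $F\in\Derb(\cor_\V)$ be constructible or compactly supported. If $\chi_\varepsilon$ kills $\reim uF$ for every $u\in\Sp$, then $\tor(F)\leq n\varepsilon$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tor}~(ii) applied to $\reim uF$, we have $\rsect_c(\V;F)\simeq0$. Set $X=\Phi F$.

Assume first that $F$ is constructible, and let $W=\mathrm D_\V F$ be its Verdier dual. For $r\geq0$, set
\[
A_r=\reim p\big(q^{-1}W\otimes(K_r\star\sigma^{-1}X)\big)\in\Derb(\cor_\Sp).
\]
Its stalk at $u$ is $\rsect_c(\V;W\otimes(K_r\star u^{-1}\reim uF))$. Hence $A_{r+\varepsilon}\to A_r$ is zero on cohomology sheaves. By Lemma~\ref{lem:radon}~(i), $\rsect(\Sp;A_r)$ is a sum of two shifted copies of $\rsect_c(\V;W\otimes(K_r\star F))$, compatibly with the $\chi_r$. Lemma~\ref{lem:ghost} shows that
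\[
\Hn_c^0(\V;W\otimes(K_{n\varepsilon}\star F))\longrightarrow\Hn_c^0(\V;W\otimes F)
\]
is zero. Since $\mathrm D_\V W\simeq F$, Verdier duality identifies the transpose of this map with $\Hom(F,F)\to\Hom(K_{n\varepsilon}\star F,F)$. The image of the identity is $\chi_{n\varepsilon}\star F$, which is therefore zero.

Assume now that $S=\Supp(F)$ is compact, and let $\eta>0$. Each $u\in\Sp$ has an open neighborhood $U$ such that $|v-u|\leq\eta$ on $S$ for all $v\in U$. Among the points $(v,x,t)$ of $U\times S\times\R$, we have the inclusions of closed sets
\[
\{t=v(x)\}\subset\{|t-u(x)|\leq\eta\}\subset\{|t-v(x)|\leq2\eta\}.
\]
Using these sets as kernels, we see that over $U$ the morphism $\chi_{2\eta}\star X$ factors through $\cor_U\boxtimes(K_\eta\star\reim uF)$. Hence $\chi_c$ kills $X$ over $U$, where $c=\varepsilon+2\eta$. Apply Lemma~\ref{lem:ghost} to the objects $\roim p\mathrm R\mathcal Hom(K_{jc}\star X,X)$, for $0\leq j\leq n$. It shows that $\Hom(X,X)\to\Hom(K_{nc}\star X,X)$ is zero. So $\tor(F)=\tor(X)\leq n(\varepsilon+2\eta)$, and $\eta$ is arbitrary.
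\end{proof}

\subsection{Arbitrary sheaves}

For a general sheaf, neither biduality nor continuity in $u$ is available. We discretize the variable $t$ and use a Godement resolution instead.

Let $\mathcal A$ be the abelian category of \emph{towers} $A=(A_j)_{j\in\Z}$ of sheaves on $\Sp$, with transition maps $z\colon A_{j+1}\to A_j$. These are the sheaves of graded $\cor[z]$-modules. We set $A(N)_j=A_{j+N}$.

\begin{lemma}\label{lem:tower}
Let $A\in\Derb(\mathcal A)$ be such that $z^m$ is zero on the cohomology objects of $A$. Then $z^{N}\colon A(N)\to A$ is zero in $\Derb(\mathcal A)$ for $N=(n+1)m$.
\end{lemma}

\begin{proof}
For a tower $B$, let $CB=\prod_{u\in\Sp}i_{u*}B_u$ be the first term of its Godement resolution, taken in each degree $j$, and set $QB=CB/B$. The functors $C$ and $Q$ are exact and commute with $z$. Assume that $z^mB=0$. We bound some injective dimensions in $\mathcal A$.

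(a) \emph{The towers $CQ^iB$ have injective dimension at most $1$.} Indeed, graded $\cor[z]$-modules have injective dimension at most $1$. The functor $(N_u)_u\mapsto\prod_ui_{u*}N_u$ is exact, and it preserves injectives since it has an exact left adjoint.

(b) \emph{The tower $B$ has injective dimension at most $n+1$.} Filtering by the powers of $z$, we may assume $z=0$. Every sheaf on $\Sp$ has a flabby resolution of length $n$ \cite[Prop.~3.2.2]{KS90}. Over a field, flabby sheaves are injective, by Baer's criterion: the subsheaves of $\cor_U$ are the $\cor_{U'}$ with $U'\subset U$ open. It remains to see that a tower $J$ of injective sheaves with $z=0$ has injective dimension at most $1$. The tower $I_j=\prod_{i\leq j}J_i$, with the projections as transition maps, represents $A\mapsto\prod_i\Hom(A_i,J_i)$ and is thus injective. The sequence $0\to J\to I\to I(-1)\to0$ is exact, which proves (b).

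(c) \emph{The tower $Q^nB$ has injective dimension at most $1$.} By (a), dimension shifting gives $\Ext^2(\cdot,Q^nB)\simeq\Ext^{n+2}(\cdot,B)$, and this vanishes by (b).

Now represent $A$ by a bounded complex. The exact sequences
\[
0\to Q^iA\to CQ^iA\to Q^{i+1}A\to0
\]
show that $A$ is an iterated extension of shifts of the $n+1$ complexes
\[
CA,\ CQA,\ \dots,\ CQ^{n-1}A,\ Q^nA .
\]
By (a) and (c), their cohomology objects have injective dimension at most $1$. Each of these complexes is therefore isomorphic to the sum of its shifted cohomology objects, so $z^m$ vanishes on it. We conclude as in Lemma~\ref{lem:tor}~(i).
\end{proof}

Endow $\Z$ with the topology whose open sets are the lower sets. A tower is then a sheaf on $\Sp\times\Z$. Let $\rho A$ be its inverse image by the continuous map $\Sp\times\R\to\Sp\times\Z$, $(u,t)\mapsto(u,\lfloor t\rfloor)$. The sheaf $(\rho A)_u$ is constant on each $[j,j+1)$. Since half-open intervals have no compactly supported cohomology, $\rsect([s,t];(\rho A)_u)\simeq(A_{\lfloor t\rfloor})_u$. It follows that, for an integer $N\geq0$,
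\begin{equation}\label{eq:rho}
K_N\star\rho A\simeq\rho(A(N))\quad\text{and}\quad\chi_N\star\rho A=\rho(z^N).
\end{equation}
This isomorphism is natural and takes place in degree zero, so it extends to bounded complexes.

\begin{proposition}\label{prop:general}
Let $X\in\Derb(\cor_{\Sp\times\R})$ and let $m\geq1$ be an integer. If $\chi_m$ kills $X_u$ for every $u\in\Sp$, then $\tor(X)\leq(n+1)m+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tor}~(ii), $\cor_\R\star X\simeq0$. The Mayer--Vietoris sequence of the two closed half-lines gives $X\simeq X^+\oplus X^-$, where $X^+=\cor_{[0,\infty)}\star X$ and $X^-=\cor_{(-\infty,0]}\star X$. By symmetry, it suffices to treat $X^+$.

Represent $X$ by a bounded complex of c-soft sheaves, and define a complex of towers by $A_j=p_!(X_{\Sp\times(-\infty,j+1]})$, with the restrictions as transition maps. The stalk of $\Hn^i(A_j)$ at $u$ is
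\[
\Hn^i_c((-\infty,j+1];X_u)\simeq\Hn^i(\cor_{[0,\infty)}\star X_u)_{j+1},
\]
and $z^m$ is induced by $\chi_m\star X_u=0$. By Lemma~\ref{lem:tower} and \eqref{eq:rho}, $\chi_{(n+1)m}$ kills $\rho A$.

Let $\pi_1,\pi_2\colon\Sp\times\R^2\to\Sp\times\R$ send $(u,s,t)$ to $(u,s)$ and $(u,t)$. For a closed set $\Sigma\subset\R^2$, the complex $\pi_{2!}((\pi_1^{-1}X)_{\Sp\times\Sigma})$ computes the derived direct image, since its terms come from sheaves which are c-soft on the fibers of $\pi_2$. We apply this to the closed sets
\[
\{s\leq t\}\subset\{s\leq\lfloor t\rfloor+1\}\subset\{s\leq t+1\}.
\]
The first gives $X^+$ and the third gives $K_1\star X^+$. The second gives $\rho A$. Indeed, a section of $A_j$ over $U$ pulls back to a section of this direct image over $U\times(-\infty,j+1)$, and the resulting morphism from $\rho A$ is an isomorphism on stalks. Thus $\chi_1\star X^+$ factors through $\rho A$, and $\chi_{(n+1)m+1}$ kills $X^+$.
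\end{proof}

We now prove the main inequality.

\begin{theorem}\label{thm:main}
For every $F\in\Derb(\cor_\V)$,
\[
\dL(F,0)\leq\dist_\V(F,0)\leq(n+1)\,\dL(F,0).
\]
If $F$ is constructible or compactly supported, then $n+1$ can be replaced by $n$.
\end{theorem}

\begin{proof}
The last assertion is Proposition~\ref{prop:tame}. In general, we may assume that $\dL(F,0)$ is finite. Let $\varepsilon>2\dL(F,0)$ and let $m\geq1$ be an integer. Multiplying the norm by $m/\varepsilon$ multiplies both distances by the same factor. For the new norm, Proposition~\ref{prop:general} applies to $\Phi F$, and Lemma~\ref{lem:radon}~(i) gives $\tor(F)\leq(n+1)m+1$. For the original norm, this reads $\tor(F)\leq(n+1+1/m)\varepsilon$. We let $m\to\infty$ and $\varepsilon\to2\dL(F,0)$.
\end{proof}

\section{Optimality of the constants}

Both examples of this section are obtained from an exact sequence with non-zero Yoneda class, by cutting its terms along a decreasing sequence of closed sets. The sequence splits on each fiber, which keeps the projected bars short. The Yoneda class keeps the torsion large.

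\subsection{The constant \texorpdfstring{$n+1$}{n+1}}

\begin{theorem}\label{thm:wild}
There exists $F\in\Derb(\cor_\V)$ with $\dL(F,0)=\frac12$ and $\dist_\V(F,0)=\frac{n+1}2$.
\end{theorem}

\begin{proof}
Let $O\subset\Sp$ be the union of a sequence of open coordinate balls, whose closures are pairwise disjoint and converge to a point $o$ outside all of them. The restriction
\[
\Hn^{n-1}(\Sp;\cor_O)\longrightarrow\Hn^{n-1}(\Sp\setminus\{o\};\cor_O)
\]
is the inclusion of $\bigoplus_{\mathbb N}\cor$ into $\prod_{\mathbb N}\cor$. It is not onto, so $\Ext^n(\cor_{\{o\}},\cor_O)\simeq\Hn^n_{\{o\}}(\Sp;\cor_O)$ is not zero. Choose an exact sequence $0\to E^0\to\cdots\to E^{n+1}\to0$ representing a non-zero element of this group. Let $X$ be the complex with terms $E^i\boxtimes\cor_{[i,\infty)}$, whose differential combines that of $E$ with the restriction.

Each $E_u$ is an exact complex of vector spaces, hence splits. So $X_u$ is a direct sum of shifts of the sheaves $\cor_{[i,i+1)}$, and $\chi_1$ kills $X_u$. In particular $\reim pX\simeq0$.

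The complex $K_r\star X$ has terms $E^i\boxtimes\cor_{[i-r,\infty)}$. For $n\leq r<n+1$, the restriction of $\chi_r\star X$ to $\Sp\times\{0\}$ is the morphism $E^{\leq n}\to E^0$ of \eqref{eq:yoneda}, which is not zero. Hence $\tor(X)\geq n+1$.

By Lemma~\ref{lem:radon}~(ii), $F=\Psi X$ satisfies $\tor(F)\geq n+1$ and $\tor(\reim uF)\leq1$ for all $u\in\Sp$. Theorem~\ref{thm:main} forces the stated equalities.
\end{proof}

\subsection{Thickening a torus}

We say that a norm is \emph{admissible} if it is semialgebraic and $\|\cdot\|^2-c|\cdot|^2$ is convex for some $c>0$, where $|\cdot|$ is a Euclidean norm. Every norm can be approximated by admissible ones: take $(N_0^2+c|\cdot|^2)^{1/2}$ with $N_0$ polyhedral and $c$ small. In this subsection and the next, the norm is admissible.

Let $T\subset\V$ be a smooth semialgebraic hypersurface diffeomorphic to $(S^1)^{n-1}$. One is obtained from a circle by successive revolutions. We set $T_s=T+B_s$.

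\begin{lemma}\label{lem:reach}
There is $r_0>0$ such that $T\cap(x+B_r)$ is empty or contractible for all $x\in\V$ and $r\leq r_0$.
\end{lemma}

\begin{proof}
Let $y\in T\cap(x+B_r)$. Near $y$, parametrize $T$ as a graph by a map $\psi$, defined on the ball of radius $\ell$ of the tangent space. By compactness, $\ell$ and a bound on the second derivatives of $\psi$ can be chosen independently of $y$. Given $\ell$, we take $r_0\leq\ell$ so small that the image of $\psi$ contains $T\cap(x+B_r)$.

The function $g=\|\cdot\|^2$ satisfies $g(b')\geq g(b)+\xi(b'-b)+c|b'-b|^2$ for any subgradient $\xi$ at $b$, and $|\xi|=O(|b|)$. With $b=\psi(w)-x$ and $b'=\psi(w')-x$, we get
\[
g(\psi(w')-x)\geq g(\psi(w)-x)+\xi\big(d\psi_w(w'-w)\big)+(c-O(\ell))\,|w'-w|^2 .
\]
For $\ell$ small, $w\mapsto g(\psi(w)-x)$ thus has an affine minorant touching it at each point, so it is convex. The set $T\cap(x+B_r)$ is homeomorphic to one of its sublevel sets.
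\end{proof}

After dilating $T$, we may assume that $r_0\geq4n$ and that $T_{4n}$ lies in a tubular neighborhood $\Omega\simeq T\times\R$.

\begin{lemma}\label{lem:thick}
Let $L$ be a local system on $\Omega$ and $r,s\in[0,n]$. Then $K_r\star L_{T_s}\simeq L_{T_{s+r}}$, naturally in $L$ and $s$, and $\chi_r\star L_{T_s}$ is the restriction.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reach}, $K_s\star\cor_T\simeq\cor_{T_s}$ for $s\leq2n$. Hence $K_r\star\cor_{T_s}\simeq\cor_{T_{s+r}}$, which means that $T_s\cap(x+B_r)$ has the cohomology of a point for $x\in T_{s+r}$. Let $\pi,\pi'$ be the two projections of $\{(x,y)\mid y\in T_s,\ \|x-y\|\leq r\}$. Then $K_r\star L_{T_s}\simeq\roim\pi\pi'^{-1}L$. Transport along segments, which stay in $\Omega$, identifies $\pi'^{-1}L$ with $\pi^{-1}L$. The adjunction morphism $L_{T_{s+r}}\to\roim\pi\pi^{-1}L$ is an isomorphism on stalks.
\end{proof}

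We identify local systems on $\Omega$ with modules over $R=\cor[\pi_1(T)]=\cor[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]$. For $1\leq i\leq n-1$, let $J_i=\cor^2$, where $z_i$ acts by a unipotent Jordan block and the other $z_j$ act trivially. The classes $\theta_i$ of the extensions $0\to\cor\to J_i\to\cor\to0$ form a basis of $\Hn^1(\Omega;\cor)$. Splicing them gives an exact sequence
\[
J=(0\to\cor\to J_1\to\cdots\to J_{n-1}\to\cor\to0)
\]
in degrees $0,\dots,n$. Its Yoneda class $\theta=\pm\theta_1\cup\dots\cup\theta_{n-1}$ generates $\Hn^{n-1}(\Omega;\cor)$.

Let $\K/\cor$ be a finite separable extension and $\lambda\in(\K^\times)^{n-1}$. Let $L_\lambda$ be the $\cor$-vector space $\K$, on which $z_i$ acts by $\lambda_i$, and set $E=J\otimes_\cor L_\lambda$. We define
\[
F_\lambda=\big(E^0_{T_n}\to E^1_{T_{n-1}}\to\cdots\to E^n_{T_0}\big)\in\Derb(\cor_\V).
\]
This complex is constructible with compact support. By Lemma~\ref{lem:thick}, for $r\leq n$ the complex $K_r\star F_\lambda$ has terms $E^i_{T_{n-i+r}}$.

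\begin{lemma}\label{lem:big}
For every $\lambda$, one has $\tor(F_\lambda)\geq n$.
\end{lemma}

\begin{proof}
Let $n-1\leq r<n$, let $h$ be the distance to $T$, and set $Y=\{r<h<n\}$. On $Y$, the morphism $\chi_r\star F_\lambda$ is the morphism $E^{\leq n-1}\to E^0$ of \eqref{eq:yoneda}. Up to sign, it is the class
\[
\theta|_Y\otimes\id\in\Hn^{n-1}(Y;\End_\cor L_\lambda).
\]
By separability, there is $b\in\K$ of trace one. The form $\phi\mapsto\operatorname{tr}(b\phi)$ on $\End_\cor L_\lambda$ is invariant under monodromy and sends $\id$ to $1$. So it suffices to prove that $\theta|_Y\neq0$.

Write $\Omega\setminus T=\Omega_+\sqcup\Omega_-$. Choose a smooth function on $\Omega$ equal to $0$ on $\Omega_-\cup T_r$ and to $1$ on $\Omega_+\cap\{h\geq n\}$. The preimage of a regular value in $(0,1)$ is a compact hypersurface contained in $Y$. Together with $T$, it bounds a compact region of $\Omega$. Hence $\theta$ does not vanish on it.
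\end{proof}

\subsection{Generic monodromy}

We now show that a generic $\lambda$ hides this torsion from all Lipschitz functions.

\begin{lemma}\label{lem:generic}
Let $Z\subset\V$ be closed and semialgebraic. There is a non-zero $w\in R$ such that, whenever $w(\lambda)\neq0$, the map $\Hn^*(Z;K_1\star F_\lambda)\to\Hn^*(Z;F_\lambda)$ is zero.
\end{lemma}

\begin{proof}
Triangulate $Z\cap T_{n+1}$ so that the sets $Z\cap T_s$, for $s=0,\dots,n+1$, are subcomplexes. Let $C_s$ be the simplicial chain complex of the preimage of $Z\cap T_s$ in the universal cover of $\Omega$. Then $C_0\subset\dots\subset C_{n+1}$ is a filtered complex of free $R$-modules of finite rank, with a basis adapted to the filtration. It does not depend on $\lambda$. For $r=0,1$, the object $\rsect(Z;K_r\star F_\lambda)$ is computed by the double complex with columns $\Hom_R(C_{n-i+r},E^i)$, and $\chi_1$ acts by restriction.

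Over a field, a finite filtered complex has an adapted basis in which the differential has entries $0$ and $1$ only; this is the normal form underlying barcodes \cite{Bar}. Apply this over the fraction field of $R$, and let $w$ be a common denominator for the change of basis and its inverse. We obtain a filtered complex $D$ over $\cor$ and an isomorphism of filtered complexes
\[
C\otimes_RR[1/w]\simeq D\otimes_\cor R[1/w].
\]
On $E^i$, the element $w$ acts as $w(\lambda)$ plus a nilpotent operator commuting with it. If $w(\lambda)\neq0$, the $E^i$ are thus $R[1/w]$-modules, and our double complexes become
\[
\mathsf T_r=\big(\Hom_\cor(D_{n-i+r},E^i)\big)_{0\leq i\leq n},\qquad r=0,1.
\]
These only involve $E$ as a complex of $\cor$-vector spaces. As such it is exact, so there are $\cor$-linear maps $\kappa\colon E^i\to E^{i-1}$ with $d\kappa+\kappa d=\id$. Composition with $\kappa$ sends the column $\Hom_\cor(D_{n-i+1},E^i)$ of $\mathsf T_1$ to the column $\Hom_\cor(D_{n-i+1},E^{i-1})$ of $\mathsf T_0$. It commutes with the differential of $D$. With the usual signs, it is a homotopy from the restriction $\mathsf T_1\to\mathsf T_0$ to zero.
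\end{proof}

\begin{proposition}\label{prop:small}
For every $\eta>0$, there are $\K$ and $\lambda$ with $2\,\dLip(F_\lambda,0)\leq1+\eta$.
\end{proposition}

\begin{proof}
Cut $\V$ into closed cubes of diameter at most $\eta$. There are finitely many unions $Z$ of cubes meeting $T_n$. Let $w$ be the product of the elements which Lemma~\ref{lem:generic} attaches to them. Choose $\lambda$ with $w(\lambda)\neq0$; one can take $\K=\cor$ if $\cor$ is infinite, and $\K$ a large finite field otherwise. Set $F=F_\lambda$.

Let $Z'\subset\V$ be any closed set, and let $Z$ be the union of the cubes meeting $Z'\cap T_n$. The restriction $\Hn^*(Z'+B_{1+\eta};F)\to\Hn^*(Z';F)$ factors through
\[
\Hn^*(Z+B_1;F)\to\Hn^*(Z;K_1\star F)\to\Hn^*(Z;F),
\]
where the first arrow is the pullback by the map $Z\times B_1\to Z+B_1$, $(x,b)\mapsto x-b$. This restriction is therefore zero.

Let $f$ be $1$-Lipschitz and semialgebraic. Then $A=\reim fF$ is constructible with compact support. Taking $Z'=\{f\leq t\}$ and $Z'=\{f\geq t\}$, we find that the maps
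\begin{align*}
\Hn^*((-\infty,t+1+\eta];A)&\to\Hn^*((-\infty,t];A),\\
\Hn^*([t-1-\eta,\infty);A)&\to\Hn^*([t,\infty);A)
\end{align*}
vanish for all $t$. For large $t$, the first gives $\rsect(\R;A)\simeq0$, so all the bars of $A$ are half-open. The first map then bounds the length of the bars $[a,b)$ by $1+\eta$, and the second does the same for the bars $(a,b]$. Hence $\tor(A)\leq1+\eta$.

Finally, any $1$-Lipschitz function $f$ is a uniform limit on $T_n$ of functions $\min_j(f(x_j)+\|\cdot-x_j\|)$, where the $x_j$ form finer and finer finite nets of $T_n$. These functions are $1$-Lipschitz and semialgebraic, and we conclude by \eqref{eq:stab}.
\end{proof}

\begin{theorem}\label{thm:lip}
For any norm on $\V$ and any $c<n$, there is a constructible $F\in\Derb(\cor_\V)$ with compact support such that
\[
c\,\dLip(F,0)<\dist_\V(F,0)<\infty .
\]
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $c(1+\eta)^2<n$, and an admissible norm $N$ with $\|\cdot\|\leq N\leq(1+\eta)\|\cdot\|$. Let $F$ be given by Proposition~\ref{prop:small} for $N$. A $1$-Lipschitz function for $\|\cdot\|$ is $1$-Lipschitz for $N$, so $2\dLip(F,0)\leq1+\eta$. The ball $B_r$ lies in the $N$-ball of radius $(1+\eta)r$, so Lemma~\ref{lem:big} gives $\tor(F)\geq n/(1+\eta)$. The distance is finite by Theorem~\ref{thm:main}.
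\end{proof}

Since $\dL\leq\dLip$, the constant $n$ is optimal for both metrics.

\begin{remark}
For sheaves which are neither constructible nor compactly supported, we do not know the best constant for $\dLip$. It lies between $n$ and $n+1$.
\end{remark}

\section{Pairs of sheaves}

In this section, we ask whether Theorem~\ref{thm:main} extends from $(F,0)$ to arbitrary pairs. The answer is no, but it becomes yes once the two sheaves are related by a morphism.

\subsection{Failure of the reverse inequality}

Local systems on a circle are used in \cite[Rem.~6.19]{BP}, where the circle is the ambient space. Our first example shows that they also give a counterexample inside $\V$. The second uses a family of four lines in a plane, in the spirit of \cite{CZ}.

When we speak of \emph{persistence modules}, we take $\V=\R^n$ with the norm $\|\cdot\|_\infty$ and $\gamma=(-\infty,0]^n$, and we mean $\gamma$-sheaves concentrated in degree zero. On $\gamma$-sheaves, $\dist_\V$ is the interleaving distance \cite[\S3.1]{BP}.

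\begin{theorem}\label{thm:pairs}
\begin{enumerate}[(i)]
\item There are constructible sheaves $F,G$ on $\V$ with compact supports such that $0<\dist_\V(F,G)<\infty$, while $\dist_\R(\roim fF,\roim fG)=0$ for every continuous $f\colon\V\to\R$.
\item For every $\eta>0$, there are constructible persistence modules $F,G$ supported in $[0,4]^n$ with $\dLip(F,G)\leq\eta$ and $\dist_\V(F,G)\geq\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The statement does not depend on the norm, which we take Euclidean. Let $C$ be a unit circle in a plane of $\V$. Set $W=\cor^3$. For $g\in\mathrm{GL}(W)$ with $g-1$ invertible, let $L_g$ be the local system on $C$ with monodromy $g$, extended by zero. Take $F=L_g$ and $G=L_{g'}$, where $g,g'$ are the companion matrices of $z^3-z+1$ and $z^3-z^2+1$. They are not conjugate.

Both sheaves have zero cohomology, so $\dist_\V(F,G)<\infty$ by Lemma~\ref{lem:tor}~(iii). For $s<1$, the morphisms $\chi_s\star F$ and $\chi_s\star G$ restrict to isomorphisms on $C$. An $r$-isomorphism with $r<\frac12$ would thus make $L_g$ a direct summand of $L_{g'}$, which is impossible. So $\dist_\V(F,G)\geq\frac12$.

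By \eqref{eq:stab}, it remains to prove that $\roim fL_g$ does not depend on $g$ when $f\colon C\to\R$ is piecewise linear in the angle, with finite fibers, a unique minimum point $x_-$ and a unique maximum point $x_+$. Then $f_*$ is exact. Let $\alpha,\beta$ be the two closed arcs joining $x_-$ to $x_+$, and let $I=f(C)=[b,c]$. There is an exact sequence
\[
0\to L_g\to W_\alpha\oplus W_\beta\to W_{\{x_-\}}\oplus W_{\{x_+\}}\to0,
\]
whose last map is $(v,v')\mapsto(v-v',v-gv')$. The cokernel $Q_\alpha$ of $W_I\to f_*W_\alpha$ has compact support in $(b,c)$ and zero cohomology. By duality, $\Ext^1(Q_\alpha,W_I)\simeq\Hom(\Hn^0_c(\R;Q_\alpha),W)=0$. So $f_*W_\alpha\simeq W_I\oplus Q_\alpha$, and the same holds for $\beta$. The last map vanishes on $Q_\alpha$ and $Q_\beta$ for reasons of support. Since $(v,v')\mapsto(v-v',v-gv')$ is an automorphism of $W^2$, we get
\[
f_*L_g\simeq Q_\alpha\oplus Q_\beta\oplus W_{(b,c]}\oplus W_{[b,c)} .
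\]

(ii) Let $\K/\cor$ be a finite extension and $\lambda\in\K\setminus\{0,1\}$. Let $\ell_0,\dots,\ell_3\subset\K^2$ be the lines spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\lambda)$. Define a contravariant functor $M_\lambda$ on $\Z^n$ as follows. At $(i,j,0,\dots,0)$ with $0\leq i,j\leq3$, it is $\K^2$ if $i+j>3$ and $\K^2/\ell_i$ if $i+j=3$. It is zero elsewhere, and its non-zero maps are identities and projections. Let $G_\lambda$ be the corresponding $\gamma$-sheaf, with stalk $M_\lambda(\lfloor x\rfloor)$ at $x$, viewed over $\cor$.

Evaluating an $r$-interleaving of $G_\lambda$ and $G_\mu$ on $\Z^n$, with $r<\frac12$, makes $M_\lambda$ a direct summand of $M_\mu$. By dimension, they are then isomorphic over $\cor$. An isomorphism is given by a $\cor$-linear automorphism of $\K^2$ matching the four lines. It has the form $\phi\oplus\phi$ with $\phi\lambda=\mu\phi$. Hence $\dist_\V(G_\lambda,G_\mu)\geq\frac12$ whenever $\lambda$ and $\mu$ have different minimal polynomials over $\cor$.

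By the Arzel\`a--Ascoli theorem, there are finitely many piecewise linear functions $f_1,\dots,f_N$ on $[0,4]^n$ such that each $1$-Lipschitz function is, up to a constant, within $\eta/2$ of one of them. Fix triangulations compatible with the unit grid for which the $f_i$ are simplicial. The barcode of $\roim{(f_i)}G_\lambda$ over $\K$ is obtained by finitely many steps of Gaussian elimination from matrices whose entries are fixed polynomials in $\lambda$. Carry out these steps with $\lambda$ an indeterminate. They remain valid for every value of $\lambda$ outside the roots of some non-zero $w\in\cor[z]$, so all these values give the same $N$ barcodes. Passing from $\K$ to $\cor$ repeats each bar $[\K:\cor]$ times.

There are infinitely many monic irreducible polynomials over $\cor$. We can therefore choose $\K$ containing two such values $\lambda,\mu$ with different minimal polynomials. Then $\dLip(G_\lambda,G_\mu)\leq\eta$ by \eqref{eq:stab}.
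\end{proof}

\subsection{Projected barcodes of mapping cones}

Comparisons between interleavings and the torsion of cones are familiar in symplectic topology; see for instance \cite{BCZ}. We need the following precise form.

\begin{lemma}\label{lem:cone}
For every $\varphi\colon F\to G$ in $\Derb(\cor_\V)$, one has $\dist_\V(F,G)\leq\tor(\Cone\varphi)$.
\end{lemma}

\begin{proof}
Represent $\varphi$ by a chain map between bounded below complexes of injective sheaves, and let $C=F[1]\oplus G$ be its mapping cone. Assume that $\chi_r$ kills $C$. Choose a bounded c-soft resolution $S$ of $K_r$, and a chain map $S\to K_0$ representing $\chi_r$. Let $s\colon\V^2\to\V$ be the sum. The terms of $S\boxtimes(\cdot)$ are c-soft on the fibers of $s$ (cf.\ \cite[Lem.~3.1.2]{KS90}). So $\Theta=s_!(S\boxtimes\cdot)$ computes $K_r\star(\cdot)$. It commutes with mapping cones and comes with a natural chain map $\chi\colon\Theta\to\id$.

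As $C$ is a complex of injectives, $\chi_C$ is null-homotopic. Write a homotopy as a $2\times2$ matrix, and let $\psi\colon\Theta G\to F$ be its corner entry. The entries of the homotopy equation say that $\psi$ is a chain map, that $\psi\circ\Theta\varphi$ is homotopic to $\chi_F$, and that $\varphi\circ\psi$ is homotopic to $\chi_G$. Hence $\varphi\circ(\chi_r\star F)$ and $\psi$ form an $r$-isomorphism.
\end{proof}

For $F,G\in\Derb(\cor_\V)$, we set
\[
\Delta(F,G)=\inf\big\{\,r+2\,\dL(\Cone\varphi,0)\ \big|\ r\geq0,\ \varphi\colon K_r\star F\to G\,\big\}.
\]

\begin{theorem}\label{thm:cone}
Let $F,G\in\Derb(\cor_\V)$.
\begin{enumerate}[(i)]
\item For every morphism $\varphi\colon F\to G$,
\[
\dist_\V(F,G)\leq c\,\sup_{u\in\Sp}\tor(\Cone\reim u\varphi),
\]
with $c=n$ if $\Cone\varphi$ is constructible or compactly supported, and $c=n+1$ in general.
\item One has $\frac15\Delta(F,G)\leq\dist_\V(F,G)\leq(n+1)\,\Delta(F,G)$.
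\end{enumerate}
\end{theorem}

\begin{proof}
(i) Combine Lemma~\ref{lem:cone} with Theorem~\ref{thm:main}.

(ii) The upper bound follows from (i), since $\dist_\V(F,K_r\star F)\leq r$. Conversely, let $(f,g)$ be an $r$-isomorphism, and consider the triangle
\[
K_r\star F\xrightarrow{f}G\xrightarrow{\iota}C\xrightarrow{\partial}K_r\star F[1].
\]
The interleaving identities give $\iota\circ(\chi_{2r}\star G)=0$ and $\partial\circ(\chi_{2r}\star C)=0$. By the second equality, $\chi_{2r}\star C$ factors through $\iota$. By the first, $\chi_{4r}$ then kills $C$. Hence $\Delta(F,G)\leq r+4r$.
\end{proof}

\section{Persistence modules and sliced distances}

We end with the consequences for the metrics which \cite{BP} designs for computations. In both cases, optimality is shown by half-open parallelepipeds.

\begin{lemma}\label{lem:box}
Let $v_1,\dots,v_n$ be a basis of $\V$, let $P=\{\sum t_iv_i\mid t_i\geq0\}$ and let $\Pi=\{\sum t_iv_i\mid0\leq t_i<1\}$.
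\begin{enumerate}[(i)]
\item One has $\tor(\reim u\cor_\Pi)\leq\min_i|u(v_i)|$. Moreover, $\reim u\cor_\Pi\simeq0$ unless the $u(v_i)$ are all positive or all negative.
\item If $P\cap B_r\subset\Pi$, then $\tor(\cor_\Pi)\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sheaf $\cor_\Pi$ is the convolution of the sheaves $\cor_{[0,v_i)}$. So $\reim u\cor_\Pi$ is the convolution of $n$ sheaves, the $i$-th being $\cor_{[0,u(v_i))}$, $\cor_{(u(v_i),0]}$ or $0$ according to the sign of $u(v_i)$. It remains to note that $\cor_{[0,b)}\star\cor_{(-c,0]}\simeq0$. (ii) The set $\Pi\cap B_r$ is compact, convex and contains $0$. So $\chi_r\star\cor_\Pi$ is non-zero on the stalk at $0$.
\end{proof}

\subsection{The \texorpdfstring{$\gamma$}{gamma}-linear ISM}

Here $\V=\R^n$ with the norm $\|\cdot\|_\infty$, and $\gamma=(-\infty,0]^n$. Let $Q_\gamma$ be the set of linear forms $\sum u_ix_i$ with $u_i>0$ and $\sum u_i=1$. A sheaf is \emph{$\gamma$-compactly generated} if it is of the form $G\star\cor_{[0,\infty)^n}$ with $G$ compactly supported. For such a sheaf $F$, one has $\reim uF\simeq0$ for all $u\in\Sp$ outside $\pm Q_\gamma$ \cite[Lem.~4.22]{BP}. Hence $\dL(F,0)$ is the $\gamma$-linear ISM
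\[
\delta_{\gamma^\circ}(F,0)=\sup_{u\in Q_\gamma}\dist_\R(\reim uF,0).
\]

\begin{corollary}
If $F$ is constructible and $\gamma$-compactly generated, then
\[
\delta_{\gamma^\circ}(F,0)\leq\dist_\V(F,0)\leq n\,\delta_{\gamma^\circ}(F,0).
\]
The upper bound is attained by the persistence module $\cor_{[0,1)^n}$.
\end{corollary}

\begin{proof}
The inequalities are those of Theorem~\ref{thm:main}. By Lemma~\ref{lem:box}, the cube has torsion at least $1$, and its pushforward by $u\in Q_\gamma$ has torsion at most $\min_iu_i\leq1/n$.
\end{proof}

The constant $n$ of Theorem~\ref{thm:cone}~(i) is attained as well. Take for $\varphi$ the restriction from $[0,\infty)^n$ to its closed subset $[0,\infty)^n\setminus[0,1)^n$. Its cone is $\cor_{[0,1)^n}[1]$. The distance is at least $1$, because for $r<1$ the stalk at $0$ of the target stays zero after convolution with $K_r$.

Recall that the sublevel sets persistence sheaf of a map $f$ on a compact space $S$ is $\PH(f)\simeq\roim f\cor_S\star\cor_{[0,\infty)^n}$ \cite[Prop.~4.17]{BP}. The next statement bounds a multi-parameter distance from above using one-parameter barcodes only.

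\begin{corollary}
Let $S'\subset S$ be compact polyhedra and let $f\colon S\to\R^n$ be piecewise linear. Assume that, for every $u\in Q_\gamma$, all the bars of
\[
t\mapsto\Hn^*\big(\{u\circ f\leq t\},\,S'\cap\{u\circ f\leq t\};\cor\big)
\]
have length at most $b$. Then $\dist_\V(\PH(f),\PH(f|_{S'}))\leq nb$.
\end{corollary}

\begin{proof}
The cone of $\PH(f)\to\PH(f|_{S'})$ is a shift of $\roim f\cor_{S\setminus S'}\star\cor_{[0,\infty)^n}$, which is constructible and $\gamma$-compactly generated. Its pushforward by $u\in Q_\gamma$ is a shift of $\roim{(u\circ f)}\cor_{S\setminus S'}\star\cor_{[0,\infty)}$, whose barcode is the one in the statement. We apply Theorem~\ref{thm:cone}~(i).
\end{proof}

\subsection{The sliced convolution distance}

Here the norm is Euclidean and $p\geq1$. For $F$ with compact support, set $\Upsilon(u)=\dist_\R(\reim uF,0)$. Up to a constant factor, the sliced convolution distance $\mathcal S_p(F,0)$ of \cite[\S6.6]{BP} is the $L^p$ norm of $\Upsilon$ on $\Sp$.

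\begin{proposition}
Set $\alpha=p/(p+n-1)$. There is a constant $C$, depending only on $n$ and $p$, such that every $F\in\Derb(\cor_\V)$ supported in $B_R$ satisfies
\[
\dist_\V(F,0)\leq C\,R^{1-\alpha}\,\mathcal S_p(F,0)^\alpha .
\]
No such bound holds with a larger exponent, even for constructible sheaves supported in a fixed ball.
\end{proposition}

\begin{proof}
By \eqref{eq:stab}, $\Upsilon$ is identically infinite or $R$-Lipschitz. Assume the latter, and let $\delta=\dL(F,0)$ be its maximum. By Lemma~\ref{lem:tor}, $\delta\leq R$. On a spherical cap of radius $\delta/(2R)$ we have $\Upsilon\geq\delta/2$, so that $\mathcal S_p(F,0)^p\geq c\,\delta^p(\delta/R)^{n-1}$ with $c=c(n,p)>0$. The inequality now follows from Theorem~\ref{thm:main}.

For optimality, let $w_1,\dots,w_n$ be the vertices of a regular simplex of $\R^{n-1}$ centered at $0$, and let $\Pi$ be spanned by the vectors $v_i=(w_i,\varepsilon)$ with $0<\varepsilon<1$. Lemma~\ref{lem:box}~(ii) gives $\tor(\cor_\Pi)\geq\varepsilon$. If the $u(v_i)$ all have the same sign, then $u$ is within $O(\varepsilon)$ of $\pm(0,\dots,0,1)$, and $\min_i|u(v_i)|\leq\frac1n|u(\sum v_i)|\leq\varepsilon$. By Lemma~\ref{lem:box}~(i), $\mathcal S_p(\cor_\Pi,0)^p=O(\varepsilon^{p+n-1})$. We let $\varepsilon\to0$.
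\end{proof}

\end{document}
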